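\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Universal duality for graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every invariant of graphs on a closed surface which obeys the contraction-deletion rule satisfies a duality relation. The surface may be non-orientable, and nothing is assumed about loops, bridges or multiplicativity. The reason is that each such invariant is, in a unique way, a state sum over subsurfaces. The known dualities for the Krushkal polynomial, its homological refinement, and the surface Tutte polynomial are proper specializations. We then prove duality in Krushkal's Tutte skein module over any commutative ring, and give a basis of this module when its parameters are invertible. Homology captures the module only in genus at most one; in higher genus the basis includes the handlebodies bounded by the surface. We also show that the Bollob\'as-Riordan polynomial of a ribbon graph does not determine that of its dual.
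\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial is universal among graph invariants computed by contraction and deletion, and passing from a planar graph to its dual interchanges its two variables. Taken together, these facts say that duality in the plane is a property of the contraction-deletion rule itself. The purpose of this paper is to prove the same statement on every closed surface $\Sigma$.

For a graph $G$ in an orientable surface, V. Krushkal \cite{K} defined a polynomial $P_G$ and proved that
\begin{equation}\label{krushkal}
P_G(X,Y,A,B)\;=\;P_{G^*}(Y,X,B,A)
\end{equation}
when $G$ is a cellulation, that is, when all of its faces are disks. He extended this to a polynomial $\widetilde P_G$ whose coefficients are subgroups of $H_1(\Sigma)$. He also proposed a further generalization, the class of $G$ in the {\em Tutte skein module} \cite[Section 5.2]{K}, but did not compute this module or establish duality in it.

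Several authors have since strengthened (\ref{krushkal}). C. Butler \cite{Bu} removed the orientability assumption. The surface Tutte polynomial of A. Goodall, T. Krajewski, G. Regts and L. Vena \cite{GKRV}, extended to non-orientable surfaces in \cite{GLRV}, records the genus of each component of a subgraph and of its dual, and satisfies a duality refining (\ref{krushkal}). The papers \cite{KMT, HM, MT} enlarge the class of embedded graphs so that loops can be contracted, and prove universality theorems for recursions with prescribed coefficients for every type of edge; see also \cite{DEE}. An extension in a different direction, to manifolds of higher dimension, is given in \cite{KR}.

We consider an arbitrary function $\phi$ of connected graphs in $\Sigma$ such that
$$\phi(G)\;=\;\phi(G\sm e)+\phi(G/e)$$
whenever $e$ is neither a loop nor a bridge. Our main result (theorem \ref{duality}) associates to $\phi$ a function $\phi^*$ obeying the same rule, with $\phi^{**}=\phi$ and
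\begin{equation}\label{main}
\phi(G)\;=\;\phi^*(G^*)
\end{equation}
for all cellulations. If $\phi$ also satisfies the bridge and loop relations of the Tutte skein module with parameters $(X,Y)$, then $\phi^*$ satisfies them with parameters $(Y,X)$. The restriction to cellulations is removed in corollary \ref{noncellular}.

The proof uses the formal sum
\begin{equation}\label{universal}
\cP_G\;=\;\sum_{H\subset G}[N(H)]
\end{equation}
of the isotopy classes of regular neighborhoods of the spanning subgraphs. Its behavior under duality follows at once from the handle decomposition argument of \cite{K}. The work lies in showing that every $\phi$ is a linear function of $\cP_G$ in exactly one way (theorem \ref{state sum}), and that the skein relations become symmetric when written in these terms (lemma \ref{band rules}). In particular, no invariant satisfying the contraction-deletion rule can be finer than $\cP_G$.

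There are two further applications. The first concerns the problem, raised in \cite[Section 4.1]{K}, of expressing (\ref{krushkal}) in terms of the Bollob\'as-Riordan polynomial $BR_G$ \cite{BR}. We show that this cannot be done: $BR_G$ determines neither $P_G$ nor $BR_{G^*}$. The second is a basis of the Tutte skein module for invertible $X,Y$, together with an exact description of the summands on which $\widetilde P$ loses no information (theorem \ref{classification}). In genus at most $3$ we identify all basis elements with subgroups of $H_1(\Sigma)$ or with compression bodies. In higher genus we identify only some of them in this way.

The state sum theorem is proved in section \ref{invariants section}, and duality in section \ref{duality section}. Section \ref{ribbon section} compares these results with earlier ones and discusses the Bollob\'as-Riordan polynomial. The basis of the skein module is studied in section \ref{basis section}.

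\section{Contraction-deletion invariants of graphs on surfaces}\label{invariants section}

Let $\Sigma$ be a closed connected surface, orientable or not. We work in the piecewise linear category. A {\em graph} is a finite nonempty graph embedded in $\Sigma$, considered up to ambient isotopy. Deletion of an edge, and contraction of an edge which is not a loop, are performed inside $\Sigma$. The notation $H\subset G$ always refers to a spanning subgraph. We write $|H|$ for its number of edges, $c(H)$ for its number of components, and $N(H)$ for its regular neighborhood.

Fix a commutative ring $R$ and elements $X,Y\in R$. For a function $\phi$ from {\em connected} graphs to an $R$-module, consider the relations of \cite[Lemma 2.2]{K}:
\begin{itemize}
\item[(R1)] $\phi(G)=\phi(G\sm e)+\phi(G/e)$ if $e$ is neither a loop nor a bridge;
\item[(R2)] $\phi(G)=(1+X)\,\phi(G/e)$ if $e$ is a bridge;
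\item[(R3)] $\phi(G)=(1+Y)\,\phi(G\sm e)$ if $e$ is a loop separating $\Sigma$.
\end{itemize}
A loop separates $\Sigma$ exactly when it vanishes in $H_1(\Sigma;\mathbb Z/2)$, or equivalently in $H_1(\Sigma;\mathbb Z)$ if $\Sigma$ is orientable.

Let $\cS(\Sigma)$ be the abelian group generated by connected graphs subject to (R1), and let $\cT_{X,Y}(\Sigma)$ be the $R$-module generated by them subject to (R1)--(R3). These relations preserve the number of components, so $\cT_{X,Y}(\Sigma)$ is the direct summand of the module of \cite[Section 5.2]{K} which contains the cellulations. We refer to this summand as the Tutte skein module.

\begin{definition}
A {\em region} is a compact subsurface $N\subset\Sigma$ other than $\emptyset$ and $\Sigma$. It need not be connected, and its boundary circles may be inessential. Its {\em complement} $N^*$ is the closure of $\Sigma\sm N$. A {\em weight} is a function of isotopy classes of regions. A {\em spine} of $N$ is a graph $G$ with $N(G)$ isotopic to $N$.
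\end{definition}

\begin{theorem}\label{state sum}
A function $\phi$ from connected graphs to an abelian group satisfies {\rm (R1)} if and only if
\begin{equation}\label{sum}
\phi(G)\;=\;\sum_{H\subset G}w(N(H))
\end{equation}
for some weight $w$, and this weight is unique. Equivalently, $G\mapsto\cP_G$ is an isomorphism from $\cS(\Sigma)$ onto the free abelian group on isotopy classes of regions.
\end{theorem}

This is a topological counterpart of Tutte's description of $V$-functions of abstract graphs \cite{T}. Tutte imposes contraction-deletion for bridges too. The first lemma shows that this costs nothing.

\begin{lemma}\label{extension}
A function of connected graphs satisfying {\rm (R1)} has a unique extension to all graphs such that
\begin{equation}\label{cd}
\phi(G)=\phi(G\sm e)+\phi(G/e)\quad\text{for every non-loop edge } e.
\end{equation}
\end{lemma}

{\em Proof.} Suppose $\phi$ is defined on graphs with at most $n$ components, and (\ref{cd}) holds whenever $G\sm e$ has at most $n$ components. For $n=1$ this is the hypothesis.

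Let $G$ have $n+1$ components. A {\em connector} for $G$ is an arc with interior in $\Sigma\sm G$ which joins vertices of two different components. One exists since $\Sigma$ is connected. Write $G+e$ for the result of adding a connector $e$ as an edge, and put $G_e=(G+e)/e$. The rule (\ref{cd}) forces $\phi(G)$ to equal
$$\delta(G,e)\;:=\;\phi(G+e)-\phi(G_e).$$
If an edge $q$ of $G$ is neither a loop nor a bridge, the same is true in $G+e$ and in $G_e$, so
\begin{equation}\label{delta}
\delta(G,e)=\delta(G\sm q,e)+\delta(G/q,e).
\end{equation}
It therefore suffices to prove that $\delta(G,e)$ is independent of $e$. The new instances of (\ref{cd}) then hold by definition for bridges, and by (\ref{delta}) for other edges. We compare two connectors $e,f$, calling them disjoint if their interiors are.

{\em Case 1: $e,f$ are disjoint and do not have the same pair of ends.} Then $f$ is not a loop in $(G+e+f)/e$, and the inductive hypothesis gives
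$$\phi(G+e+f)=\phi(G+f)+\phi(G_e)+\phi\big((G+e+f)/e/f\big).$$
Exchanging $e,f$ and subtracting, one gets $\delta(G,e)=\delta(G,f)$.

{\em Case 2: $e,f$ are disjoint and have the same ends $u,v$.} If both vertices are isolated in $G$, then $G+e$ is isotopic to $G+f$ and $G_e$ is isotopic to $G_f$. So assume $u$ is not isolated. In the cyclic order at $u$ in $G+e+f$, one of the two neighbors of $e$ is an end of an edge $p$ of $G$.

If $p$ is not a loop, let $h$ run from $v$ alongside $e$, and then alongside $p$ to its other end. Case 1 applies to $e,h$ and to $h,f$.

If $p$ is a loop, subdivide it by a vertex $u'$ near the chosen end. Call the resulting graph $G'$ and the short edge $q=uu'$. Let $h$ run from $v$ alongside $e$ and $q$ to $u'$. By case 1,
$$\delta(G',h)=\delta(G',f),\qquad \delta(G'\sm q,h)=\delta(G'\sm q,f).$$
The edge $q$ is neither a loop nor a bridge, and contracting it turns $G',h,f$ into $G,e,f$. Thus (\ref{delta}) gives $\delta(G,e)=\delta(G,f)$.

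{\em Case 3: $e,f$ cross.} Put them in general position. Follow $f$ from an end $u$ to its first crossing with $e$, and continue along $e$ to an end which is not in the component of $G$ containing $u$. Pushed slightly aside, this path is a connector $h$ which is disjoint from $e$ and crosses $f$ fewer times than $e$ does. The previous cases and induction on the number of crossings finish the proof. \qed

\medskip

The next lemma is well known. We include the surgery argument, which is that of \cite{H}.

\begin{lemma}\label{spines}
Any two spines of a region are related by isotopy, contractions of non-loop edges, and their inverses.
\end{lemma}

{\em Proof.} Spines of $N$ are dual to {\em arc systems}: finite collections of disjoint properly embedded arcs cutting $N$ into disks. Parallel and boundary-parallel arcs are allowed. Contraction corresponds to removing an arc which has different disks on its two sides. Adding any disjoint arc to a system is the inverse of such a move, so disjoint systems are related through their union.

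Suppose the systems $\mathcal A,\mathcal B$ cross transversely. Follow an arc of $\mathcal B$ from $\partial N$ to its first crossing with $\mathcal A$, on an arc $\alpha$. Continuing along the two halves of $\alpha$ gives arcs $\alpha',\alpha''$, which we push off $\mathcal A$. The arcs $\alpha,\alpha',\alpha''$ cut off a hexagon. So we may add $\alpha',\alpha''$ to $\mathcal A$ and then remove $\alpha$. This lowers the number of crossings with $\mathcal B$. \qed

\medskip

{\em Proof of theorem \ref{state sum}.} If $H$ contains a non-loop edge $e$, then $N(H)$ and $N(H/e)$ are isotopic. Hence any sum (\ref{sum}), taken as a function of all graphs, satisfies (\ref{cd}).

Conversely, extend $\phi$ by lemma \ref{extension}. For a region $N$ with spine $G$, put
\begin{equation}\label{weight}
w(N)\;=\;\sum_{H\subset G}(-1)^{|G|-|H|}\,\phi(H).
\end{equation}
Given a non-loop edge $e$, pair each $H$ containing $e$ with $H\sm e$. Since $\phi(H)-\phi(H\sm e)=\phi(H/e)$, the sum (\ref{weight}) is the same for $G$ and $G/e$. By lemma \ref{spines}, $w$ is well defined, and M\"obius inversion gives (\ref{sum}).

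If another weight represents $\phi$ on connected graphs, then by the uniqueness in lemma \ref{extension} it represents the extension on all graphs. It is therefore given by (\ref{weight}). The last assertion follows because the target group is arbitrary. \qed

\section{Duality}\label{duality section}

\begin{theorem}\label{duality}
For every closed connected surface $\Sigma$ there is an involution $D$ of $\cS(\Sigma)$ such that $D(G)=G^*$ for all cellulations $G$. For every commutative ring $R$ and all $X,Y\in R$, it induces an isomorphism
$$D\colon\cT_{X,Y}(\Sigma)\longrightarrow\cT_{Y,X}(\Sigma).$$
Thus if $\phi$ satisfies {\rm (R1)}, then so does $\phi^*=\phi\circ D$, and $\phi(G)=\phi^*(G^*)$ for all cellulations. If $\phi$ satisfies {\rm (R1)--(R3)}, then $\phi^*$ satisfies them with $X$ and $Y$ interchanged.
\end{theorem}

We first express (R2) and (R3) in terms of weights. A {\em band} $\beta$ attached to a region $N$ is a rectangle in $\Sigma$ meeting $N$ in two opposite edges, its {\em ends}. The other two edges are its {\em sides}. The band is {\em joining} if its ends lie on different components of $N$. It is {\em separating} if its sides lie on different components of $(N\cup\beta)^*$.

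The same rectangle is a band attached to $(N\cup\beta)^*$, with ends and sides exchanged, and their union is $N^*$. So taking complements interchanges joining and separating bands.

\begin{lemma}\label{band rules}
The state sum {\rm (\ref{sum})} satisfies both {\rm (R2)} and {\rm (R3)} if and only if its weight satisfies both of the following:
\begin{itemize}
\item[(B1)] $w(N)=X\,w(N\cup\beta)$ for every joining band $\beta$;
\item[(B2)] $w(N\cup\beta)=Y\,w(N)$ for every separating band $\beta$.
\end{itemize}
\end{lemma}

{\em Proof.} Let $H\subset G\sm e$. Then $N(H+e)$ is obtained from $N(H)$ by attaching a band, which is joining if $e$ is a bridge of $G$ and separating if $e$ is a separating loop. Summing over $H$ shows that (B1), (B2) imply (R2), (R3).

Now assume (R2) and (R3). They remain valid for the extension of $\phi$ to all graphs. This follows by induction from $\phi(G)=\phi(G+f)-\phi(G_f)$, since adding or contracting a connector $f$ preserves bridges and separating loops.

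Let $\beta$ be a joining band. Using an arc system which misses the ends of $\beta$, choose a spine $G$ of $N$ and a connector $e$ such that $G+e$ is a spine of $N\cup\beta$. By (R2) and (\ref{cd}), $\phi(H)=X\phi(H_e)$ for all $H\subset G$. Substituting in (\ref{weight}) gives (B1). In the same way, if $e$ is a separating loop added to a graph $G$, then $\phi(H+e)-\phi(H)=Y\phi(H)$ for all $H\subset G$, and so
\begin{equation}\label{loop}
w(N(G+e))=Y\,w(N(G)).
\end{equation}

It remains to reduce (B2) to (\ref{loop}). Let $\beta$ be separating. Its ends lie on one circle of $\partial N$, since otherwise its sides would lie on one circle of $\partial(N\cup\beta)$. We can therefore make both $N$ and $N\cup\beta$ connected by attaching the same $c(N)-1$ joining bands, disjoint from $\beta$. The band $\beta$ stays separating, so by (B1) we may assume that $N$ is connected.

Let $F$ be the component of $(N\cup\beta)^*$ containing one side of $\beta$. One circle of $\partial F$ runs along that side, and the others are circles of $\partial N$. Enlarge $F$ by bands inside $N$ connecting the first circle to each of the others. These bands can be chosen disjoint, because cutting a connected surface along an arc between different boundary circles leaves it connected. The enlarged surface has a single boundary circle. Pushed slightly outward, it becomes a curve $\gamma\subset N\cup\beta$ which separates $\Sigma$ and passes once through $\beta$.

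The arc $\gamma\cap N$ divides $N$ into two parts. Cut each part into one disk, by arcs missing $\gamma$ and the ends of $\beta$. Together these arcs cut $N$ into a single disk containing $\gamma\cap N$. Let $G$ be the dual one-vertex spine. The band $\beta$ adds to $G$ a loop $e$ homotopic to $\gamma$. This loop is separating, and (\ref{loop}) gives (B2). \qed

\medskip

{\em Proof of theorem \ref{duality}.} Identify $\cS(\Sigma)$ with the free abelian group on regions by theorem \ref{state sum}, and set $D[N]=[N^*]$. Let $G$ be a cellulation. For $H\subset G$, let $H^*\subset G^*$ consist of the edges not crossing $H$. As in \cite[Section 3]{K}, $N(H)$ is the union of the vertex disks of $G$ and the bands of $H$. Its complement is the union of the face disks and the remaining bands, which is $N(H^*)$. Hence $D(\cP_G)=\cP_{G^*}$.

By lemma \ref{band rules}, $\cT_{X,Y}(\Sigma)$ is the $R$-module generated by regions subject to (B1) and (B2). Complementation takes (B1) with parameter $X$ to (B2) with parameter $X$, and (B2) with parameter $Y$ to (B1) with parameter $Y$. So it induces the required isomorphism. \qed

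\medskip

The involution can be written explicitly on any connected graph $G$. Choose a one-vertex spine for each component of $N(G)^*$, and let $L$ be the set of all loops in these spines. Add an edge $e^*$ across each edge $e$ of $G$, joining the vertices on its two sides without crossing $L$. Call the resulting graph $G^\dagger$. For a cellulation, $L$ is empty and $G^\dagger=G^*$.

\begin{corollary}\label{noncellular}
For every connected graph $G$ and every $\phi$ satisfying {\rm (R1)},
$$\phi(G)\;=\;\sum_{S\subset L}(-1)^{|S|}\,\phi^*(G^\dagger\sm S).$$
\end{corollary}

{\em Proof.} The graphs $G^\dagger\sm S$ are connected, and $\phi^*$ has weight $N\mapsto w(N^*)$. Expand the right side by (\ref{sum}). By inclusion-exclusion, only the subgraphs of $G^\dagger$ containing all of $L$ survive. These are the graphs $H^*\cup L$ for $H\subset G$, and $N(H^*\cup L)=N(H)^*$. \qed

\medskip

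{\bf Remarks.}

{\bf 1.} If $1+X$ or $1+Y$ is invertible, cellulations span $\cT_{X,Y}(\Sigma)$, so $D$ is the {\em only} linear map taking each cellulation to its dual. Indeed, if a face of a connected graph $G$ is not a disk, add an edge $e$ which does not separate this face, and subdivide $e$ to get $G'$. Then $(1+X)\,G=G'-(G+e)$, and one may induct on the first Betti number of $\Sigma\sm G$. The case of $1+Y$ follows by applying $D$. Over a field the condition is sharp for $\Sigma\neq S^2$. When $X=Y=-1$, the weight $(-1)^{\chi(N)}$ defines a nonzero invariant which vanishes on every graph with an edge.

{\bf 2.} The instances of (R1) in which all three graphs are cellulations are visibly self-dual, but they do not generate all relations between cellulations. For example, a cellulation with one vertex and one face occurs in none of them. On the torus let $G_{x,y}$ be such a cellulation, with loops of slopes $x,y$. Theorem \ref{state sum} gives $G_{0,1}+G_{\infty,-1}=G_{0,-1}+G_{\infty,1}$ in $\cS(\Sigma)$.

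{\bf 3.} There is also a multivariate form. If $\cP_G(\mathbf v)=\sum_H[N(H)]\prod_{e\in H}v_e$, the same bijection $H\mapsto H^*$ gives $D\cP_G(\mathbf v)=\big(\prod_ev_e\big)\,\cP_{G^*}(1/\mathbf v)$.

\section{Graph polynomials and ribbon graphs}\label{ribbon section}

When $\Sigma$ is orientable of genus $g$, define the {\em type} of a region $N$ to be the pair $(a,b)$, where $a$ and $b$ are the total genera of $N$ and $N^*$. Put $l=g-a-b$.

\subsection{Earlier duality relations}
The dimension $k(H)$ of the kernel of $H_1(H)\to H_1(\Sigma)$ equals $c(N(H)^*)-1$, see \cite[Section 3]{K}. So on connected graphs $P_G$ is the state sum with weight
$$X^{c(N)-1}\,Y^{c(N^*)-1}\,A^a\,B^b.$$
Butler's polynomial uses Euler genera instead. The polynomial $\widetilde P_G$ replaces $A^aB^b$ by a formal variable for the image $V(N)$ of $H_1(N)$ in $H_1(\Sigma)$, and one has $V(N^*)=V(N)^\perp$ \cite[Section 5.3]{K}. The surface Tutte polynomial \cite{GKRV, GLRV} has weight
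$$x^{b_1(N^*)}\,y^{b_1(N)}\prod_{F\subset N^*}x_{\bar g(F)}\prod_{F\subset N}y_{\bar g(F)},$$
where $F$ runs over components, $b_1$ is the first Betti number, and $\bar g$ is the genus, taken negative for non-orientable surfaces. In each case replacing $N$ by $N^*$ permutes the variables, and (\ref{main}) becomes the known duality relation.

The invariant $\cP_G$ is strictly finer than all of these together, even if regions are recorded only up to homeomorphism. On the torus, divide a horizontal circle into two edges by vertices $u,v$. Form one cellulation by adding a vertical loop at each vertex, and another by adding two parallel vertical loops at $u$. For a subgraph $H$ with $i$ horizontal and $j$ vertical edges, the following holds in both graphs:
\begin{itemize}
\item $c(H)=2$ if $i=0$, and $c(H)=1$ otherwise;
\item $c(H^*)=2$ if $j=2$, and $c(H^*)=1$ otherwise;
\item $V(N(H))$ is generated by the horizontal class when $i=2$, together with the vertical class when $j\geq1$.
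\end{itemize}
On the torus these data, with the numbers of vertices and edges, determine all the weights above. But a region consisting of two disjoint annuli occurs only for the first graph.

For the rest of the paper $\Sigma$ is oriented. Call a region a {\em splitting} if it and its complement are both connected. A splitting has $l+1$ boundary circles, and two splittings of the same type differ by an orientation-preserving homeomorphism of $\Sigma$.

\begin{corollary}\label{P universal}
A function satisfying {\rm (R1)--(R3)} and invariant under orientation-preserving homeomorphisms of $\Sigma$ is obtained from $P_G$ by a linear substitution $A^aB^b\mapsto u(a,b)$.
\end{corollary}

{\em Proof.} By uniqueness, the weight is also invariant, so it has a constant value $u(a,b)$ on splittings of type $(a,b)$. A joining band connects different boundary circles, so it changes neither the type nor $c(N^*)$. Attach $c(N)-1$ joining bands to $N$, and then $c(N^*)-1$ joining bands to the complement. The result is a splitting, and lemma \ref{band rules} gives $w(N)=X^{c(N)-1}Y^{c(N^*)-1}u(a,b)$. \qed

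\subsection{Duality and the Bollob\'as-Riordan polynomial}
For an orientable ribbon graph with one vertex, the polynomial of \cite{BR} is
$$BR_G=\sum_{H\subset G}Y^{|H|}Z^{s(H)},$$
where $s(H)$ is twice the genus of $N(H)$. It is asserted in \cite{K} that $BR_G$ and $P_G$ carry equivalent information. As noted in \cite{ACEMS}, however, $P_G$ does not satisfy contraction-deletion in the sense of \cite{BR}, where deleting an edge may change the surface. The assertion in fact fails.

\begin{theorem}\label{BR example}
There are ribbon graphs $G_1,G_2$ of genus $2$ with $BR_{G_1}=BR_{G_2}$, such that $G_2^*$ is bipartite and $G_1^*$ is not. Consequently $BR_{G_1^*}\neq BR_{G_2^*}$ and $P_{G_1}\neq P_{G_2}$.
\end{theorem}

{\em Proof.} Take one vertex and six untwisted loops, with cyclic orders
$$G_1\colon\ 1\,2\,3\,4\,5\,6\,2\,1\,5\,6\,3\,4,\qquad G_2\colon\ 1\,2\,3\,4\,5\,6\,2\,3\,6\,1\,4\,5.$$
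The pairs which do {\em not} interlace are $12,35,36,45,46$ in $G_1$, and $12,13,16,46,56$ in $G_2$. The interlacement matrix of $H$ is the mod $2$ intersection form of $N(H)$, so its rank is $s(H)$.

In both graphs ten pairs and all twenty triples have rank $2$. Six quadruples have rank $2$: those containing $1$ and $2$ in $G_1$, and
$$1236,\ 1456,\ 1245,\ 1345,\ 2346,\ 2356$$
in $G_2$. The other nine quadruples have rank $4$, and each set of five loops contains one of them. Both full matrices are singular, since rows $1$ and $2$ agree for $G_1$, and all six rows sum to zero for $G_2$. So both graphs have genus $2$ and Bollob\'as-Riordan polynomial
\begin{align*}
1+6Y+Y^2(5+10Z^2)+20Y^3Z^2&\\
{}+Y^4(6Z^2+9Z^4)+6Y^5Z^4+Y^6Z^4&.
\end{align*}

The dual is bipartite exactly when the sum of all loops is a boundary mod $2$, that is, when all rows sum to zero. This holds for $G_2$. It fails for $G_1$, where loop $3$ interlaces three others. Hence the duals have different Tutte polynomials. The Tutte polynomial is a specialization of both $BR$ and $P$, and the last claim follows using (\ref{krushkal}). \qed

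\medskip

Duality is known \cite{ES, Mo} for the specialization
$$BR_G(1+X,Y,(XY)^{-1/2})=Y^gP_G(X,Y,X^{-1},Y^{-1}).$$
The next result shows that, among skein invariants, nothing more is possible without reference to the ambient surface. Call $\phi$ {\em intrinsic} if $\phi(G)$ depends only on the ribbon graph $(G,N(G))$.

\begin{corollary}
Let $X,Y$ be invertible and let $\phi$ satisfy {\rm (R1)--(R3)}. Then $\phi$ and $\phi^*$ are both intrinsic if and only if $\phi(G)$ is a constant multiple of $P_G(X,Y,X^{-1},Y^{-1})$.
\end{corollary}

{\em Proof.} Suppose both are intrinsic. Corollary \ref{P universal} applies. Also, by (\ref{weight}) for a one-vertex spine, the weight of a connected region depends only on its homeomorphism type. Removing $a+b$ disks from a splitting of type $(a,b)$ gives a region of genus $a$ with $g+1$ boundary circles, and its weight is $Y^{a+b}u(a,b)$. Hence $Y^bu(a,b)=u(a,0)$. The same argument for $\phi^*$ gives $X^au(a,b)=u(0,b)$. So $u(a,b)=X^{-a}Y^{-b}u(0,0)$.

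Conversely, Euler's formula gives $c(N^*)-1-b=b_1(N)-a-g$. So the weight $X^{c(N)-1-a}Y^{c(N^*)-1-b}$ depends only on the homeomorphism type of $N$. By symmetry, the dual weight does too. \qed

\section{Homology and a basis of the skein module}\label{basis section}

In this section $X,Y$ are invertible. Write $N\sim N'$ if two regions are related by isotopy and by attaching or removing joining and separating bands. The equivalence class $\langle N\rangle$ is the {\em band class} of $N$, and it has a well-defined type. Rescale each generator $[N]$ by $X^{1-c(N)}Y^{1-c(N^*)}$. The relations (B1), (B2) then simply identify generators. Therefore $\cT_{X,Y}(\Sigma)$ {\em is free on the band classes}, and the class of a connected graph is
\begin{equation}\label{skein class}
\widehat P_G(X,Y)\;=\;\sum_{H\subset G}X^{c(H)-1}\,Y^{k(H)}\,\langle N(H)\rangle.
\end{equation}
Duality exchanges $X,Y$ and replaces $\langle N\rangle$ by $\langle N^*\rangle$. The polynomial $\widetilde P_G$ is obtained by replacing $\langle N\rangle$ with $V(N)$. We now determine when this last step loses information.

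A {\em compression body} is obtained from $\Sigma\times[0,1]$ by attaching $2$-handles along disjoint curves in $\Sigma\times0$ and filling the resulting spheres with balls. Its boundary components other than $\Sigma=\Sigma\times1$ form its {\em inner boundary}. We consider compression bodies up to homeomorphism fixing $\Sigma$ pointwise. Attaching handles along $\partial N$ gives a compression body $C(N)$. Color its inner boundary components black if they come from $N$, and white if they come from $N^*$.

\begin{theorem}\label{classification}
Let $a,b,l\geq0$ and $a+b+l=g$.

{\rm (1)} If $a,b\leq1$, then $N\mapsto C(N)$ is a bijection from band classes of type $(a,b)$ to compression bodies whose inner boundary consists of $a$ black and $b$ white tori. In particular, the classes of type $(0,0)$ are the handlebodies bounded by $\Sigma$.

{\rm (2)} The subgroup $V(N)$ is a complete invariant of band classes of type $(a,b)$ if and only if
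\begin{itemize}
\item[(i)] $l=0$ and $(a,b)\neq(1,1)$, or
\item[(ii)] $l=1$, $ab=0$ and $g\neq2$.
\end{itemize}
In particular, $\widetilde P$ is injective on $\cT_{X,Y}(\Sigma)$ if and only if $g\leq1$.
\end{theorem}

We use standard facts about curves and Dehn twists $T_d$ from \cite{FM}.

\subsection{Invariants and moves}
Let $K(N)$ be the normal subgroup of $\pi_1(\Sigma)$ generated by the closed curves in $N$ and the closed curves in $N^*$. Consider the graph with a vertex for each component of $N$ or $N^*$ and an edge for each circle of $\partial N$. By van Kampen's theorem, its fundamental group is $\pi_1(\Sigma)/K(N)$. This group is free of rank $l$.

\begin{lemma}\label{invariants}
The subgroup $K(N)$ depends only on $\langle N\rangle$. Let $\widetilde\Sigma$ be the cover corresponding to a normal subgroup containing $K(N)$, and let $\widetilde N$ be the preimage of $N$. Then the image of $H_1(\widetilde N)$ in $H_1(\widetilde\Sigma)$ depends only on $\langle N\rangle$. In particular, so does $V(N)$.
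\end{lemma}

{\em Proof.} For a joining band, $K(N\cup\beta)\subset K(N)$. Both quotients are free of rank $l$, and finitely generated free groups are Hopfian, so the subgroups agree. The case of a separating band follows from $K(N)=K(N^*)$.

All components of the regions involved, and of their complements, lift homeomorphically to $\widetilde\Sigma$. So a joining band does not change $H_1(\widetilde N)$. For a separating band, let $F$ be the component of $(N\cup\beta)^*$ on one side of it. The new generators of homology are the lifts of the circle of $\partial F$ running along $\beta$. The lifts of $F$ are homologies from these circles to cycles in $\widetilde N$. \qed

\begin{lemma}\label{nested}
If $N\subset N'$ are regions with $V(N)=V(N')$, then $N\sim N'$.
\end{lemma}

{\em Proof.} Shrink $N$ slightly and build $N'$ from it by attaching handles. The subgroup $V$ is the same at every stage. A $0$-handle can be undone by a joining band, and a $2$-handle is the same operation on the complement. Suppose a $1$-handle is neither joining nor separating. Then it creates a cycle which crosses exactly once some closed curve disjoint from the previous region. This would enlarge $V$, which is impossible. \qed

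\begin{lemma}\label{push}
Let $S_1\subset\operatorname{int}N$ and $S_2\subset\operatorname{int}N^*$ be subsurfaces, each with one boundary circle. Let $\Sigma_0$ be the surface obtained by collapsing them to points $p_1,p_2$. Suppose a homeomorphism $\psi$ of $\Sigma$ is the identity near $S_1\cup S_2$, and the induced homeomorphism of $\Sigma_0$ is isotopic to the identity, by an isotopy which may move $p_1,p_2$. Then $\psi(N)\sim N$.
\end{lemma}

{\em Proof.} Choose an isotopy $M_t$ in $\Sigma_0$ from the image of $N$ to the image of $\psi(N)$. By general position, $\partial M_t$ passes through $p_1,p_2$ finitely many times, transversely and one at a time. For all other $t$, let $N_t$ be the preimage of $M_t$ with $S_1$ added and the interior of $S_2$ removed. Then $N_0=N$ and $N_1=\psi(N)$, and between crossings $N_t$ changes by isotopy.

Just after $p_1$ leaves $M_t$, the surface $S_1$ is a separate component of $N_t$. Joining it to the nearby boundary by a short band gives back the region just before the crossing. The reverse happens when $p_1$ enters $M_t$. Crossings of $p_2$ have the same effect on the complement. \qed

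\subsection{Compression bodies}
We prove part (1) of theorem \ref{classification}. Suppose $N'$ is obtained from $N$ by a joining band. Then $\partial N'$ is obtained from $\partial N$ by replacing two circles with a third, and the three bound a pair of pants. Starting from either boundary, attach $2$-handles along the remaining circles of the other. Each of these circles separates a capped component, which is a sphere or a torus, so it bounds a disk there. The extra handles therefore change neither the compression body nor its coloring. Hence $C(N)=C(N')$. Separating bands are treated by taking complements.

To construct the inverse, let $C$ be a colored compression body as in the statement. A {\em disk system} $\cD$ is a nonempty finite collection of disjoint disks in $C$, with boundaries on $\Sigma$, which cuts $C$ into balls and collars of the inner tori. The components of $\Sigma\sm\partial\cD$ are planar, except for one of genus one for each torus. Let $N(\cD)$ be the disjoint union of thin annuli around the curves $\partial\cD$ and, if $a=1$, a slightly shrunken copy of the component belonging to the black torus.

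The curves $\partial\cD$ generate the kernel of $H_1(\Sigma)\to H_1(C)$. So $V(N(\cD))$ is the preimage of the homology of the black boundary, and it does not depend on $\cD$. If $\cD\subset\cD'$, the union of $N(\cD)$ with the additional annuli has the same $V$ and contains both $N(\cD)$ and $N(\cD')$. Lemma \ref{nested} gives $N(\cD)\sim N(\cD')$.

Any two disk systems are related by isotopy and by adding and removing disks, cf. \cite[Appendix B]{Bo}. Indeed, circles of intersection can be removed because $C$ is irreducible. Surgery along an outermost arc then replaces a disk by two disks which cut off a ball together with it, and one concludes as in lemma \ref{spines}. Thus $\langle N(\cD)\rangle$ depends only on $C$.

By construction $C(N(\cD))=C$, with its coloring. Conversely, let $\cD$ be the cores of the handles of $C(N)$. Then $N(\cD)$ can be isotoped into $N$ and has the same $V$, so $N(\cD)\sim N$ by lemma \ref{nested}. \qed

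\subsection{Types determined by homology}
We prove that conditions (i), (ii) are sufficient. Every band class contains a splitting, and by taking complements we are free to exchange $a$ and $b$.

In case (ii), take $a=0$. A splitting is then an annulus around a non-separating curve, whose homology class generates $V$. By lemma \ref{nested}, disjoint homologous curves give equivalent annuli. On the torus, homologous non-separating simple curves are isotopic. For $g\geq3$, a theorem of A. Putman \cite[Theorem 1.9]{Pu} states that any two homologous essential simple curves are joined by a sequence of such curves in the same homology class, with consecutive ones disjoint. This proves (ii).

In case (i), if $ab=0$ then a splitting is a disk or the complement of one, and there is nothing to prove. So assume $a\geq2$ and $b\geq1$. Take two splittings with the same $V$, and an orientation-preserving homeomorphism carrying one to the other. It preserves both summands of $H_1(\Sigma)=V\oplus V^\perp$. After composing with homeomorphisms supported on the two sides, it lies in the Torelli group, the group of mapping classes acting trivially on homology. Following the method of \cite{Pu}, it suffices to check that a generating set of the Torelli group fixes the band class of one splitting $N$.

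We recall D. Johnson's generators. Let $\pi\colon\Sigma\to\mathbb C\cup\infty$ be the double cover branched at $1,\dots,2g+2$. The curves $c_i=\pi^{-1}[i,i+1]$ form a chain, which we orient so that consecutive intersections have the same sign. Let $c_0$ be a boundary circle of a neighborhood of $c_1\cup c_2\cup c_3$. For oriented curves crossing once, let $x+y$ be their oriented smoothing, which equals $T_y^{\pm1}(x)$.

Given a chain $(x_1,\dots,x_n)$ and indices $1\leq i_1<\dots<i_{2r}\leq n+1$, the curves $x_{i_j}+\dots+x_{i_{j+1}-1}$ form a chain of odd length. Its neighborhood has two boundary circles $d_1,d_2$, and $T_{d_1}T_{d_2}^{-1}$ is called an {\em odd subchain map}. The Main Theorem of \cite{J} states that for $g\geq3$ the Torelli group is generated by the odd subchain maps of
$$(c_1,c_2,\dots,c_{2g+1})\qquad\text{and}\qquad(c_0+c_4,c_5,\dots,c_{2g+1}).$$

Let $\ell$ be the circle $\{\operatorname{Re}z=2a+\frac32\}\cup\infty$, and let $N$ be the preimage of the disk to its left. This disk contains $2a+1$ branch points, so $N$ is a splitting of type $(a,b)$.

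Consider an odd subchain map $\psi$ of the first chain. The twist $T_{c_i}$ lifts the half twist along $[i,i+1]$. Hence $c_i+\dots+c_{j-1}$ is the preimage of an arc from $i$ to $j$ along which $\operatorname{Re}z$ increases. The whole subchain is then the preimage of such a monotone arc through an even number of branch points. Let $\Delta$ be a thin disk around this arc, so that $d_1\cup d_2=\pi^{-1}(\partial\Delta)$.

If $\Delta$ misses $\ell$, then $\psi(N)=N$. Otherwise $\ell$ cuts both $\Delta$ and the complementary disk in two. Each of these disks contains an even number of branch points, and the total number to the left of $\ell$ is odd. So one of them, say $E$, has an odd number on each side of $\ell$. Let $S_1\subset N$ and $S_2\subset N^*$ be the preimages of the two halves of $E$, slightly shrunken. Each has one boundary circle. Collapsing them turns $\pi^{-1}(E)$ into a double cover of a disk branched at two points, which is an annulus. Thus $d_1,d_2$ become isotopic, $\psi$ becomes isotopic to the identity, and lemma \ref{push} gives $\psi(N)\sim N$.

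The second chain is the image of $(c_4,\dots,c_{2g+1})$ under $T_{c_0}^{\pm1}$. So its odd subchain maps are conjugates by $T_{c_0}^{\pm1}$ of those already treated. Since $a\geq2$, the curve $c_0$ lies in $N$, and $T_{c_0}$ fixes $\langle N\rangle$. This proves (i). \qed

\subsection{Types not determined by homology}
In each remaining case we take a splitting $N$ and find a separating curve $d$ with $T_d(N)\not\sim N$. Since $T_d$ acts trivially on homology, this completes the proof of theorem \ref{classification}.

{\em Case 1: $l\geq2$.} Let $c_1,c_2$ be two of the $l+1$ circles of $\partial N$. Recording signed crossings with them defines a homomorphism $\rho$ from $\pi_1(\Sigma)$ to the free group on $t_1,t_2$, and $\rho$ kills $K(N)$. The union $c_1\cup c_2$ does not separate $\Sigma$, so it extends to a chain $c_1,m,y,c_2$. Let $d$ bound a neighborhood of $m\cup y$. With suitable orientations, $d$ reads the cyclic word $t_1t_2t_1^{-1}t_2^{-1}$.

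A parallel copy $c$ of $c_1$, on its negative side, meets $d$ twice with opposite signs. Starting at these two points, $d$ reads
$$u=t_1t_2t_1^{-1}t_2^{-1}\qquad\text{and}\qquad v=t_2^{-1}t_1t_2t_1^{-1}.$$
So $\rho(T_d(c))$ is conjugate to $(uv^{-1})^{\pm1}\neq1$. The curve $T_d(c)$ lies in $K(T_d(N))$ but not in $K(N)$, and lemma \ref{invariants} applies.

{\em Case 2: $l=1$ and $a,b\geq1$.} Let $c$ be one of the two circles of $\partial N$. The subgroup $K(N)$ defines the infinite cyclic cover dual to $c$; let $t$ generate its deck group. Choose non-separating curves $x_1$ in $N$ and $x_2$ in $N^*$. Choose a simple curve $y\subset\Sigma\sm c$ crossing each of them once, with orientations such that $x_i\cdot y=1$. The classes of $c,y$ are independent, so there is a simple curve $m$ crossing each of $c,y$ once. Let $d$ bound a neighborhood of $m\cup y$.

Lift $x_1,x_2,y$ to the same copy of $\Sigma\sm c$. Since $d$ is the commutator of $m$ and $y$, a suitable lift $\tilde d$ is homologous to $(1-t)\tilde y$. Thus $\tilde x_i\cdot t^j\tilde d$ is $1$ for $j=0$, is $-1$ for $j=-1$, and vanishes otherwise. The twist $T_d$ lifts to the product $\widetilde T$ of the twists about all $t^j\tilde d$, and
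$$\widetilde T(\tilde x_1)\cdot\tilde x_2\;=\;\pm\sum_j(\tilde x_1\cdot t^j\tilde d)(\tilde x_2\cdot t^j\tilde d)\;=\;\pm2.$$
Every cycle in $\widetilde N$ has zero intersection with $\tilde x_2$. So $\widetilde T(\tilde x_1)$, which lies over $T_d(N)$, is not homologous to such a cycle. Again lemma \ref{invariants} applies.

{\em Case 3: $g=2$ and the type is $(1,1)$, $(0,1)$ or $(1,0)$.} The boundary of any region of type $(1,1)$ contains an essential separating curve. For the other two types it contains a non-separating curve, whose homology class is determined up to sign by $K(N)$. In genus $2$, disjoint homologous essential curves are isotopic. Attaching a band replaces the boundary by one which can be made disjoint from it. So the isotopy class of this curve depends only on the band class. Take $d$ to be a separating curve which crosses it essentially. \qed

\medskip

{\bf Remarks.}

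{\bf 1.} For $g\geq2$ the invariant (\ref{skein class}) distinguishes cellulations with the same $\widetilde P$. Take $N,d$ as in case 1, and a cellulation $G$ for which $\langle N\rangle$ occurs in $\widehat P_G$. Since $u^n\neq v^n$ for $n\neq0$, the classes $\langle T_d^n(N)\rangle$ are pairwise distinct. So $\widehat P_{T_d^n(G)}\neq\widehat P_G$, as polynomials in $X,Y$, for large $n$.

{\bf 2.} Theorem \ref{classification} identifies every band class when $g\leq3$. For $g\geq4$ we do not have a complete invariant for the types covered neither by part (1) nor by conditions (i), (ii). The duality theorem and the basis of band classes do not depend on this, and hold in every genus.

\begin{thebibliography}{99}

\bibitem{ACEMS} R. Askanazi, S. Chmutov, C. Estill, J. Michel and P. Stollenwerk, {\em Polynomial invariants of graphs on surfaces}, Quantum Topol. 4 (2013), 77--90.

\bibitem{BR} B. Bollob\'as and O. Riordan, {\em A polynomial invariant of graphs on orientable surfaces}, Proc. London Math. Soc. 83 (2001), 513--531.

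\bibitem{Bo} F. Bonahon, {\em Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 237--270.

\bibitem{Bu} C. Butler, {\em A quasi-tree expansion of the Krushkal polynomial}, Adv. in Appl. Math. 94 (2018), 3--22.

\bibitem{DEE} B. Dunshee, M. N. Ellingham and J. A. Ellis-Monaghan, {\em Duality and minors for embeddings of graphs in pseudosurfaces}, arXiv:2609.22061.

\bibitem{ES} J. A. Ellis-Monaghan and I. Sarmiento, {\em A recipe theorem for the topological Tutte polynomial of Bollob\'as and Riordan}, European J. Combin. 32 (2011), 782--794.

\bibitem{FM} B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GKRV} A. Goodall, T. Krajewski, G. Regts and L. Vena, {\em A Tutte polynomial for maps}, Combin. Probab. Comput. 27 (2018), 913--945.

\bibitem{GLRV} A. Goodall, B. Litjens, G. Regts and L. Vena, {\em A Tutte polynomial for maps II: the non-orientable case}, European J. Combin. 86 (2020), 103095.

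\bibitem{H} A. Hatcher, {\em On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

\bibitem{HM} S. Huggett and I. Moffatt, {\em Types of embedded graphs and their Tutte polynomials}, Math. Proc. Cambridge Philos. Soc. 169 (2020), 255--297.

\bibitem{J} D. Johnson, {\em The structure of the Torelli group I: a finite set of generators for $\mathcal I$}, Ann. of Math. 118 (1983), 423--442.

\bibitem{KMT} T. Krajewski, I. Moffatt and A. Tanasa, {\em Hopf algebras and Tutte polynomials}, Adv. in Appl. Math. 95 (2018), 271--330.

\bibitem{K} V. Krushkal, {\em Graphs, links, and duality on surfaces}, Combin. Probab. Comput. 20 (2011), 267--287; arXiv:0903.5312.

\bibitem{KR} V. Krushkal and D. Renardy, {\em A polynomial invariant and duality for triangulations}, arXiv:1012.1310.

\bibitem{Mo} I. Moffatt, {\em Knot invariants and the Bollob\'as-Riordan polynomial of embedded graphs}, European J. Combin. 29 (2008), 95--107.

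\bibitem{MT} I. Moffatt and M. Thompson, {\em Deletion-contraction and the surface Tutte polynomial}, arXiv:2212.12371.

\bibitem{Pu} A. Putman, {\em A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. 54 (2008), 287--301.

\bibitem{T} W. T. Tutte, {\em A ring in graph theory}, Proc. Cambridge Philos. Soc. 43 (1947), 26--40.

\end{thebibliography}

\end{document}
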